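\documentclass[11pt]{amsart}
\usepackage{amssymb,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PIC}{\mathrm{PIC}}
\newcommand{\Po}{\mathring{P}}

\begin{document}

\title[A short proof of the PIC pinching estimate]{A short proof of the pinching estimate for Ricci flow with positive isotropic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brendle's pinching theorem for the Ricci flow with positive isotropic curvature in dimension $n \geq 12$.

In the first part, we study a system of three linear inequalities, which replaces both the preliminary estimate and the first family of cones of the known proofs. In the second part, we pass to a minimal invariant family of convex sets, and show by a continuity argument that its directions at infinity are weakly PIC2.
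\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of Brendle's pinching estimate \cite{Brendle2} for positive isotropic curvature, a condition which goes back to Micallef and Moore \cite{Micallef-Moore}. Three cones enter the argument:

\begin{definition}
Consider the two-forms $\varphi = (e_1+i\mu e_2) \wedge (e_3+i\lambda e_4)$, where $e_1,\hdots,e_4 \in \mathbb{R}^n$ are orthonormal and $\lambda,\mu \in [0,1]$. A curvature tensor $R$ belongs to PIC2 if $R(\varphi,\bar\varphi) \geq 0$ for all of them. It belongs to PIC1 if this holds whenever $\mu=1$, and to PIC if this holds whenever $\lambda=\mu=1$.
\end{definition}

The Ricci flow preserves each of these cones (see \cite{Hamilton2}, \cite{Brendle-Schoen}, \cite{Nguyen}, \cite{Wilking}). Hamilton's maximum principle \cite{Hamilton1} reduces statements of this kind to the ODE $\frac{d}{dt} R = Q(R)$. Here $Q(R) = R^2+R^\#$, with
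\[(R^2)_{ijkl} = \sum_{p,q} R_{ijpq} R_{klpq}, \qquad (R^\#)_{ijkl} = 2 \sum_{p,q} (R_{ipkq} R_{jplq} - R_{iplq} R_{jpkq}).\]
We write $(A \owedge B)_{ijkl} = A_{ik} B_{jl} - A_{il} B_{jk} - A_{jk} B_{il} + A_{jl} B_{ik}$. The result to be proved is the following:

\begin{theorem}[S.~Brendle \cite{Brendle2}]
\label{main}
Let $n \geq 12$ and $T>0$, and let $\mathcal{K}$ be a compact set of algebraic curvature tensors in the interior of the PIC cone. There are constants $\theta,N>0$, an increasing concave function $f>0$ with $\lim_{s \to \infty} f(s)/s = 0$, and a continuous family $\{\mathcal{F}_t: t \in [0,T]\}$ of closed, convex, $O(n)$-invariant sets with the following properties. The family is invariant under the Hamilton ODE, $\mathcal{K} \subset \mathcal{F}_0$, and every $R \in \mathcal{F}_t$ satisfies
\begin{gather}
R - \theta \, \scal \, \id \owedge \id \in \PIC, \qquad \Ric_{11}+\Ric_{22} - \theta \, \scal + N \geq 0, \label{uniform} \\
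R + f(\scal) \, \id \owedge \id \in \PIC2. \label{ivey}
\end{gather}
\end{theorem}

It follows that blow-up limits of a compact Ricci flow with positive isotropic curvature are uniformly PIC and weakly PIC2. The surgery construction and the topological classification in \cite{Brendle2} are built on this fact; we do not revisit them. The four-dimensional counterpart of the estimate is due to Hamilton \cite{Hamilton2}.

The proof in \cite{Brendle2} begins with a preliminary family of invariant sets, whose definition involves a quartic inequality. It then constructs two families of invariant cones, joins them, and applies the iteration of B\"ohm and Wilking \cite{Bohm-Wilking}. A last step leads from PIC1 to PIC2. Chen \cite{Chen} extended the theorem to $n \geq 9$, Cho \cite{Cho} to $n=8$, and Brendle and Tsiamis \cite{Brendle-Tsiamis} to $n \geq 5$. These papers keep the same scheme and sharpen the estimates. We only treat the original range $n \geq 12$.

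We owe our overall route to \cite{Brendle2}: first push the PIC cone inward, then pinch toward PIC1, and then toward PIC2. From the same paper we take the auxiliary tensor which accumulates the term $S^2$, the exponentially decaying parameter, the cones in Section \ref{pic1}, and the first variation argument in Section \ref{pic2}. The simplification has three sources.
\begin{itemize}
\item In Section \ref{system}, we keep the Ricci tensor exactly two-nonnegative under the deformation. Then $S^2$ controls the negative part of $S_{1212}$, and a linear inequality with coefficients $1,3,4$ takes the place of the nonlinear condition and the tuned parameter functions used before. One curve of B\"ohm-Wilking maps serves for the whole proof.
\item In Section \ref{start}, the same three inequalities, with constants added, give \eqref{uniform}. No separate preliminary construction is needed.
\item In Section \ref{limit}, we define $\mathcal{F}_t$ by a minimality property. This replaces the iteration by an open-closed argument on a fixed compact set, and all later steps are homogeneous.
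\end{itemize}
Apart from standard identities for $Q$, the only result we quote is the B\"ohm-Wilking formula \eqref{D}. The algebraic facts about PIC that we need are proved in Appendix \ref{aux}.

\section{A system of three linear inequalities}
\label{system}

From now on, $n \geq 12$ and $m := n-2$. We first fix some language. A curvature-type tensor is a symmetric bilinear form on $\Lambda^2 \mathbb{R}^n$; the Bianchi identity is not required, and the condition PIC still makes sense. The forms $e_i \wedge e_j$, $i<j$, are orthonormal, and $I = \frac{1}{2} \, \id \owedge \id$. Tensors and the inner product $\langle \cdot,\cdot \rangle$ are extended complex multilinearly, while $|\cdot|$ is the Hermitian norm. We abbreviate $S[\varphi] = S(\varphi,\bar\varphi)$ and $H[z] = H(z,\bar z)$. Thus $S^2[\varphi] = 2 \, |S\varphi|^2$.

Suppose that $z \wedge w \neq 0$ and $\langle z,z \rangle = \langle z,w \rangle = 0$. After adding a multiple of $z$ to $w$ and multiplying $z$ and $w$ by complex numbers, we have
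\begin{equation}
\label{normal.form}
z = \tfrac{1}{\sqrt{2}} \, (e_1+ie_2), \qquad w = e_3+i\lambda e_4
\end{equation}
with $e_1,\hdots,e_4$ orthonormal and $\lambda \in [0,1]$. We call $z \wedge w$ isotropic if also $\langle w,w \rangle = 0$, that is, if $\lambda=1$.

A family of closed convex sets $\mathcal{C}(b)$ with non-empty interior will be called continuous if $\{(b,R): R \in \mathcal{C}(b)\}$ is closed and $\{(b,R): R \in \operatorname{int} \mathcal{C}(b)\}$ is open. This implies continuity in the local Hausdorff topology. We will often use the following standard observation. Suppose that a compact family of inequalities $Z \geq 0$ holds at some point of a smooth curve, and that each $Z$ which vanishes there has positive derivative. Then all the inequalities hold strictly for a short time afterwards.

Let $0 < b \leq b_{\max} := \frac{1}{5m}$, and put $a = b+\frac{m}{2} \, b^2$. Since $m \geq 10$,
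\begin{equation}
\label{numbers}
mb \leq \tfrac{1}{5}, \qquad nb \leq \tfrac{6}{25}, \qquad a \leq \tfrac{11}{10} \, b, \qquad na \leq \tfrac{4}{15}, \qquad a \leq \tfrac{1}{45}.
\end{equation}
Given an algebraic curvature tensor $S$, we write $P = \Ric(S)$, $s = \scal(S)$, $\Po = P - \frac{s}{n} \, \id$, and
\[\ell_b(S) = S + b \, P \owedge \id + \frac{mb^2}{2n} \, s \, \id \owedge \id.\]
The map $\ell_b$ multiplies the Weyl, tracefree Ricci, and scalar parts by $1$, $1+mb$, and $1+2(n-1)a$, respectively. For our choice of $a$, Theorem 2 in \cite{Bohm-Wilking} states that $\ell_b^{-1}(Q(\ell_b(S))) = Q(S)+D$, where
\begin{equation}
\label{D}
D = 2a \, P \owedge P + 2b^2 \, \Po^2 \owedge \id + c_b \, |\Po|^2 \, \id \owedge \id
\end{equation}
and $c_b = \frac{b^2 (2-4b-nmb^2)}{n(1+2(n-1)a)} > 0$. Contraction gives
\begin{equation}
\label{RicD}
\Ric(D) = 4a \, (sP-P^2) + 2mb^2 \, \Po^2 + (2b^2+2(n-1)c_b) \, |\Po|^2 \, \id.
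\end{equation}
Recall also that $\Ric(Q(S)) = 2 \, S*P$, where $(S*H)_{ik} = \sum_{p,q} S_{ipkq} H_{pq}$. In particular, $\scal(Q(S)) = 2 \, |P|^2$.

The idea is as follows. As long as $P$ is two-nonnegative, the term $D$ pushes $S$ into the PIC cone. However, it lowers the sum of the two smallest eigenvalues of $P$ when they are far apart. To compensate, we split off from $S$ a nonnegative tensor $V$ which bounds their difference. Given $V$ and an orthonormal basis $\{e_1,\hdots,e_n\}$, let
\[r = \frac{P_{11}+P_{22}}{2}, \qquad x = \frac{P_{22}-P_{11}}{2}, \qquad y = \frac{1}{2} \sum_{p=3}^n (V_{1p1p}+V_{2p2p}).\]

\begin{definition}
\label{def.C}
Let $\eta,\nu \geq 0$. The set $\mathcal{C}(b,\eta,\nu)$ consists of all $R = \ell_b(S)$ for which there is a curvature-type tensor $V \geq 0$ such that:
\begin{itemize}
\item[(i)] $(S-V)[\varphi] \geq \eta$ for every isotropic $\varphi$ with $|\varphi|=1$.
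\item[(ii)] $r+\nu \geq 0$ for every orthonormal basis.
\item[(iii)] $y - 3bx + 4b^2 s \geq 0$ for every orthonormal basis.
\end{itemize}
\end{definition}

\begin{lemma}
\label{basic}
The sets $\mathcal{C}(b,\eta,\nu)$ are closed, convex, and $O(n)$-invariant, and they depend continuously on $b$. A tensor is an interior point if and only if (i) -- (iii) hold strictly for some $V \geq 0$. Moreover, a compact set on which $R-\eta I \in \operatorname{int} \PIC$ and $\Ric_{11}+\Ric_{22} > -2\nu$ lies in $\mathcal{C}(b,\eta,\nu)$ for all sufficiently small $b$.
\end{lemma}

\textbf{Proof.}
The conditions are $O(n)$-invariant and affine in $(S,V)$. By Lemma \ref{elementary}, $\scal(V) \leq s$. Thus $V$ is bounded in terms of $S$, and the graph of the family is closed. For large $k$, the pair $(S,V) = (2kI,kI)$ satisfies (i) -- (iii) strictly. Taking convex combinations with this pair, we see that they can be made strict at every interior point. Conversely, for fixed $V$, strictness is an open condition on $(b,R)$. For the last statement, take $V = \varepsilon I$ with $\varepsilon>0$ small, and let $b \to 0$. \\

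In the next three lemmata, $S$ and $V \geq 0$ satisfy (i) -- (iii). In particular, $S$, $S-\eta I$, and $U := S-V-\eta I$ lie in PIC. A dot denotes the derivative in the direction
\[\dot S = Q(S)+D, \qquad \dot V = S^2,\]
with $b$ and all vectors held fixed. Sums over $p$ run from $3$ to $n$. We put $A_p = \frac{1}{2} (S_{2p2p}+S_{1p1p})$ and $B_p = \frac{1}{2} (S_{2p2p}-S_{1p1p})$, so that
\begin{equation}
\label{AB}
r = S_{1212} + \sum_p A_p, \qquad x = \sum_p B_p.
\end{equation}

\begin{lemma}
\label{first}
Suppose that equality holds in (i) for $\varphi$. Let $\alpha,\beta$ be the eigenvalues of the Hermitian form $P[\,\cdot\,]$ on the plane of $\varphi$. Then $\alpha,\beta \geq -\nu$, $\alpha+\beta = (P \owedge \id)[\varphi] \geq \eta$, and
\[(\dot S-\dot V)[\varphi] \geq 4a \, \alpha\beta + 2b^2 \Big ( \alpha-\frac{s}{n} \Big )^2 + 2b^2 \Big ( \beta-\frac{s}{n} \Big )^2.\]
\end{lemma}

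\textbf{Proof.}
We may write $\varphi = z \wedge w$, where $\{z,w\}$ is a unitary eigenbasis. Both vectors are null, so (ii) gives $\alpha,\beta \geq -\nu$. Lemma \ref{elementary}, applied to $S-\eta I$, gives $\alpha+\beta \geq 2(n-1)\eta$. Next, $\dot S-\dot V = S^\#+D$, and $S^\#[\varphi] \geq 0$ by Lemma \ref{sharp}. Finally, \eqref{D} implies $D[\varphi] \geq 4a \, \alpha\beta + 2b^2 (|\Po z|^2+|\Po w|^2)$, and we have $|\Po z| \geq |\alpha-\frac{s}{n}|$ and $|\Po w| \geq |\beta-\frac{s}{n}|$. \\

\begin{lemma}
\label{second}
Suppose that equality holds in (ii). Then
\[\dot r \geq \frac{2}{25n} \, b^2 s^2 + (2\eta-4a\nu) \, s.\]
\end{lemma}

\textbf{Proof.}
The numbers $r$ and $\dot r$ depend only on the plane spanned by $e_1,e_2$, and this plane minimizes $r$. So we may assume that $P$ is diagonal with $P_{11} \leq \hdots \leq P_{nn}$. Let $w_p = P_{pp}-r$. Then $w_p \geq x \geq 0$ and $\sum_p w_p = s-nr \geq s$. By \eqref{AB},
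\[(S*P)_{11}+(S*P)_{22} = 2r^2 + 2 \sum_p A_p w_p.\]
Since $P_{pp} \leq \frac{s}{2}$ and $r \leq 0$, no $w_p$ exceeds the sum of the others. Among the numbers $U_{1p1p}+U_{2p2p}$, any two have a nonnegative sum by \eqref{four}. Hence, if one of them is negative, all the others are at least its absolute value. It follows that $\sum_p (U_{1p1p}+U_{2p2p}) \, w_p \geq 0$, and therefore $\sum_p A_p w_p \geq xy + \eta s$.

Using \eqref{RicD}, the identity $4a-2mb^2=4b$, and $|\Po|^2 \geq 2 (r-\frac{s}{n})^2$, we find
\[\frac{\Ric(D)_{11}+\Ric(D)_{22}}{2} \geq 4a \, r(s-r) - 4bx^2 + 2nb^2 \Big ( r-\frac{s}{n} \Big )^2.\]
As $r=-\nu \leq 0$ and $4a \leq 2$, these estimates add up to
\[\dot r \geq 2xy - 4bx^2 + \frac{2}{n} \, b^2 s^2 + (2\eta-4a\nu) \, s.\]
By (iii), $2xy-4bx^2 \geq 2bx^2-8b^2 sx \geq -8b^3 s^2$. It remains to note that $8b \leq \frac{48}{25n}$. \\

\begin{lemma}
\label{third}
Suppose that equality holds in (iii). Then $x \geq 0$ and
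\[\dot y - 3b \dot x + 4b^2 \dot s \geq \eta^2 + \frac{1}{7n} \, b^2 s^2 - 7\nu bx.\]
\end{lemma}

\textbf{Proof.}
We have $3bx = y+4b^2 s \geq 0$. After rotating $e_3,\hdots,e_n$, we may assume that $P_{pq}=0$ for $3 \leq p<q$. Let $|A|^2 = \sum_p A_p^2$ and $|B|^2 = \sum_p B_p^2$. The definition of $S^2$ gives
\[\dot y \geq 2 \, |A|^2 + 2 \, |B|^2 + \sum_p (S_{121p}^2+S_{212p}^2).\]
Up to a multiple of the identity, $\Ric(D)$ equals $-4bP^2 + (4a-\frac{4m}{n} \, b^2) \, sP$. Consequently,
\begin{align*}
\dot x &= 2 \sum_p B_p P_{pp} - 2x S_{1212} + 2 \sum_p (S_{212p} P_{1p} - S_{121p} P_{2p}) \\
&\quad - 8brx + 2b \sum_p (P_{1p}^2-P_{2p}^2) + \Big ( 4a-\frac{4m}{n} \, b^2 \Big ) sx.
\end{align*}
The key point is that $-S_{1212} \leq \sum_p A_p + \nu$ by \eqref{AB} and (ii). Since $x = \sum_p B_p \geq 0$ and $6+24b \leq 7$, we obtain
\begin{align*}
3b \dot x &\leq 6b \sum_p B_p (P_{pp}+2as) + \frac{6}{5} \, |A| \, |B| + 7\nu bx \\
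&\quad + 6b \sum_p (S_{212p} P_{1p} - S_{121p} P_{2p}) + 6b^2 \sum_p P_{1p}^2.
\end{align*}
Young's inequality gives
\begin{align*}
6b \sum_p B_p (P_{pp}+2as) &\leq \frac{9}{5} \, |B|^2 + 5b^2 \sum_p (P_{pp}+2as)^2, \\
\frac{6}{5} \, |A| \, |B| &\leq \frac{9}{5} \, |A|^2 + \frac{1}{5} \, |B|^2, \\
6b \, (S_{212p} P_{1p} - S_{121p} P_{2p}) &\leq S_{212p}^2+S_{121p}^2 + 9b^2 (P_{1p}^2+P_{2p}^2).
\end{align*}
Moreover, $\sum_p (P_{pp}+2as)^2 \leq \sum_{i=1}^n (\Po_{ii})^2 + (1+2na)^2 \, \frac{s^2}{n}$, and each off-diagonal entry of $P$ occurs twice in $|\Po|^2$. Therefore,
\[\dot y - 3b \dot x \geq \frac{1}{5} \, |A|^2 - \frac{15}{2} \, b^2 |\Po|^2 - 5 (1+2na)^2 \, \frac{b^2 s^2}{n} - 7\nu bx.\]
On the other hand, $\dot s \geq 2 \, |P|^2 + 4a (s^2-|P|^2)$ by \eqref{RicD}. In other words,
\[4b^2 \dot s \geq (8-16a) \, b^2 |\Po|^2 + (8+16(n-1)a) \, \frac{b^2 s^2}{n}.\]
In view of \eqref{numbers}, we have $8-16a \geq \frac{15}{2}$ and
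\[8+16(n-1)a - 5(1+2na)^2 = 3-4na-16a-20(na)^2 \geq \frac{7}{45} > \frac{1}{7}.\]
Finally, $\sum_p A_p \geq m\eta$ by \eqref{four}, so $\frac{1}{5} \, |A|^2 \geq \frac{m}{5} \, \eta^2 \geq \eta^2$. Adding the last two estimates for the derivatives proves the lemma.

\section{A time-dependent family of invariant sets $\mathcal{G}_t$}
\label{start}

Let $\mathcal{K}$ and $T$ be as in Theorem \ref{main}. By enlarging $\mathcal{K}$, we arrange that it has interior points. We choose $\eta,\nu>0$ so that $R-\eta I \in \operatorname{int} \PIC$ and $\Ric_{11}+\Ric_{22} > -2\nu$ on $\mathcal{K}$. Since $\nu>0$, the term $\alpha\beta$ in Lemma \ref{first} can be negative. We make up for this by letting $b$ decay. Put
\[L = 1+5 \Big ( \nu+\frac{\nu^2}{\eta} \Big ), \qquad b(t) = \delta e^{-Lt}, \qquad \mathcal{G}_t = \mathcal{C}(b(t),\eta,\nu).\]

\begin{proposition}
\label{G}
If $\delta>0$ is small enough, then the family $\{\mathcal{G}_t: t \in [0,T]\}$ is invariant under the Hamilton ODE, and every $\mathcal{G}_t$ contains $\mathcal{K}$. Moreover, \eqref{uniform} holds on $\mathcal{G}_t$ with $\theta = \frac{1}{5} \, b(T)^2$ and $N = 3\nu$.
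\end{proposition}

\textbf{Proof.}
The inclusion $\mathcal{K} \subset \mathcal{G}_t$ is part of Lemma \ref{basic}. If $R = \ell_b(S) \in \mathcal{G}_t$, then $0 < \scal(R) \leq 2s$, and $S+b \, P \owedge \id \in \PIC$ by Lemma \ref{elementary}. In addition, $\Ric(R) \geq (1+mb) \, P + bs \, \id$. These facts imply \eqref{uniform}.

Now let $R(t)$ solve the Hamilton ODE with $R(t_0) \in \mathcal{G}_{t_0}$. We put $S(t) = \ell_{b(t)}^{-1}(R(t))$, choose $V(t_0)$ as in Definition \ref{def.C}, and solve $\frac{d}{dt} V = S^2$. Then $V$ stays nonnegative. It suffices to show that, at any time when (i) -- (iii) hold, each inequality which is an equality has positive derivative. In what follows, constants depend on $n$, $\eta$, $\nu$, but not on $\delta$. Since $|S| \leq Cs$ by Lemma \ref{elementary},
\[\frac{d}{dt} S = \dot S + Lb \, P \owedge \id + O(b^2 s).\]

\textit{Case 1:} Equality holds in (i). Let $\sigma = \alpha+\beta \geq \eta$. From $(\alpha+\nu)(\beta+\nu) \geq 0$ we get $\alpha\beta \geq -(\nu+\frac{\nu^2}{\eta}) \, \sigma$, hence $4a \, \alpha\beta + Lb\sigma \geq b\sigma$. Lemma \ref{first} and the inequality $\frac{2s}{n} \leq \sigma+|\sigma-\frac{2s}{n}|$ now give
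\[\frac{d}{dt} (S-V)[\varphi] \geq b\sigma + b^2 \Big ( \sigma-\frac{2s}{n} \Big )^2 - Cb^2 s \geq b\sigma - C'b^2 (\sigma+1).\]

\textit{Case 2:} Equality holds in (ii). By Lemma \ref{second}, $\frac{d}{dt} r \geq (2\eta-Cb) \, s$.

\textit{Case 3:} Equality holds in (iii). By Lemma \ref{third},
\[\frac{d}{dt} (y-3bx+4b^2 s) \geq \eta^2 + \frac{b^2 s^2}{7n} + (3L-7\nu) \, bx - Cb^2 s \geq \eta^2 - C'b^2.\]

In each case, the right hand side is positive when $\delta$ is small.

\section{A minimal family of invariant sets and its directions at infinity}
\label{limit}

We can now define the sets in Theorem \ref{main}. Call a closed, convex, $O(n)$-invariant set $\mathcal{H} \supset \mathcal{K}$ admissible if the family $\{\mathcal{G}_t \cap \mathcal{H}: t \in [0,T]\}$ is invariant under the Hamilton ODE. The whole space is admissible, and so is any intersection of admissible sets. Hence there is a smallest admissible set $\mathcal{H}_{\min}$. We put
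\[\mathcal{F}_t = \mathcal{G}_t \cap \mathcal{H}_{\min}.\]
These sets contain $\mathcal{K}$, so they have interior points, and they inherit continuity from $\mathcal{G}_t$. Thus they have all the properties listed in Theorem \ref{main}, except possibly \eqref{ivey}.

Let $\mathcal{A}$ be the set of all limits of sequences $R_j/\scal(R_j)$, where $R_j \in \bigcup_t \mathcal{F}_t$ and $\scal(R_j) \to \infty$. By Lemma \ref{elementary}, every such sequence has a convergent subsequence, and $\mathcal{A}$ is compact. By \eqref{uniform}, $\mathcal{A}$ lies in the interior of the PIC cone, and $\Ric_{11}+\Ric_{22} \geq \theta$ on $\mathcal{A}$. Our task is to show that $\mathcal{A} \subset \PIC2$.

The next result stands in for the iteration in Section 4 of \cite{Bohm-Wilking}. For ancient solutions, an analogous continuation principle was proved by Cho and Li \cite{Cho-Li}.

\begin{proposition}
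\label{continuation}
Let $\mathcal{D}(b)$ be a continuous family of closed, convex, $O(n)$-invariant cones, parametrized by an interval. Suppose that, for every $b$ and every $R \in \mathcal{A} \cap \mathcal{D}(b)$, there is a number $\tau>0$ with $R+\tau Q(R) \in \operatorname{int} \mathcal{D}(b)$. If one of the cones contains $\mathcal{A}$, then all of them do.
\end{proposition}

\textbf{Proof.}
The set of all $b$ with $\mathcal{A} \subset \mathcal{D}(b)$ is closed. To see that it is open, we fix such a $b$ and prove that $\mathcal{A} \subset \operatorname{int} \mathcal{D}(b)$. Let $\mathcal{Z}$ be the compact set of linear functionals of norm $1$ which are nonnegative on $\mathcal{D}(b)$. We claim that, for some $\varepsilon>0$, the implication
\[\scal(R) \geq \varepsilon^{-1}, \quad Z(R) \leq \varepsilon \, \scal(R) \quad \Longrightarrow \quad Z(Q(R)) > \varepsilon \, \scal(Q(R))\]
holds for all $R \in \bigcup_t \mathcal{F}_t$ and $Z \in \mathcal{Z}$. If not, we let $\varepsilon \to 0$, rescale, and pass to a limit. This produces $R \in \mathcal{A}$ and $Z \in \mathcal{Z}$ with $Z(R) \leq 0$ and $Z(Q(R)) \leq 0$, which contradicts $Z(R+\tau Q(R))>0$.

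Choose $\Lambda$ so large that the inequalities
\begin{equation}
\label{cut}
Z(R) - \varepsilon \, \scal(R) + \Lambda \geq 0, \qquad Z \in \mathcal{Z},
\end{equation}
hold strictly on $\mathcal{K}$ and on the compact set $\{R \in \PIC: \scal(R) \leq \varepsilon^{-1}\}$. If one of them is an equality at a point of $\mathcal{F}_t$, then its derivative along the Hamilton ODE is positive by the claim. So \eqref{cut} cuts out an admissible subset of $\mathcal{H}_{\min}$. By minimality, \eqref{cut} holds on all of $\mathcal{H}_{\min}$. Therefore, $Z \geq \varepsilon$ on $\mathcal{A}$ for every $Z \in \mathcal{Z}$, and this means that $\mathcal{A} \subset \operatorname{int} \mathcal{D}(b)$. \\

\begin{corollary}
\label{inward}
If $R \in \mathcal{A}$, then $\ell_{b_{\max}}^{-1}(R)$ lies in PIC and has two-nonnegative Ricci tensor.
\end{corollary}

\textbf{Proof.}
Consider the cones $\mathcal{C}(b,0,0)$, $0 < b \leq b_{\max}$. By Lemma \ref{basic}, they contain $\mathcal{A}$ when $b$ is small. For $\eta=\nu=0$ and $s>0$, the lower bounds in Lemmata \ref{first}, \ref{second}, and \ref{third} are positive. Hence $(S+\tau \dot S,V+\tau \dot V)$ satisfies (i) -- (iii) strictly for small $\tau>0$. Proposition \ref{continuation} gives $\mathcal{A} \subset \mathcal{C}(b_{\max},0,0)$.

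\section{Pinching toward PIC1}
\label{pic1}

In this section, we let $b$ decrease from $\frac{1}{4} \, b_{\max}$ to $0$ while imposing the PIC condition in one more dimension. We first record what Corollary \ref{inward} says in this range of parameters. For $R \in \mathcal{A}$, let $S_* = \ell_{b_{\max}}^{-1}(R)$, $P_* = \Ric(S_*)$, and $s_* = \scal(S_*) > 0$.

\begin{lemma}
\label{room}
Let $R \in \mathcal{A}$, $0 < b \leq \frac{1}{20m}$, and $S = \ell_b^{-1}(R)$. Then
\[S = S_* + \gamma \, P_* \owedge \id + \gamma' I, \qquad \text{where } \gamma \geq \frac{1}{m(m-3)} \text{ and } \gamma'>0.\]
Moreover, $S \in \operatorname{int} \PIC$, and $\Ric(D)$ is strictly two-positive.
\end{lemma}

\textbf{Proof.}
Let $u = 1+mb \leq \frac{21}{20}$. The Weyl parts of $S$ and $S_*$ agree. Comparing the tracefree Ricci parts, we obtain the decomposition with $1+m\gamma = \frac{6}{5u} \geq \frac{8}{7}$. Thus $\gamma = \frac{b_{\max}-b}{u} \geq \frac{1}{7m} \geq \frac{1}{m(m-3)}$. Let $a_{\max}$ be the value of $a$ at $b_{\max}$. Comparing the scalar parts, we see that $\gamma'$ has the sign of
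\[\frac{a_{\max}-a}{1+2(n-1)a} - \gamma = (b_{\max}-b) \Big ( \frac{\frac{6}{5}+u}{2u^2+4a} - \frac{1}{u} \Big ).\]
This is positive, because $u \, (\frac{6}{5}-u) \geq \frac{3}{20} > 4a$. Lemma \ref{elementary} now shows that $S \in \operatorname{int} \PIC$. Contracting the decomposition gives
\begin{equation}
\label{P}
\begin{aligned}
P &= (1+m\gamma) \, P_* + (\gamma s_* + (n-1)\gamma') \, \id, \\
s &= (1+(2m+2)\gamma) \, s_* + n(n-1)\gamma'.
\end{aligned}
\end{equation}
Choose a basis in which $P$ is diagonal with $P_{11} \leq \hdots \leq P_{nn} \leq \frac{s}{2}$. Since $P_*$ is two-nonnegative, $(m^2-2m-2) \gamma \geq 1$, and $m^2>n$, it follows from \eqref{P} that $m^2 r > s$. Furthermore, $s \geq P_{11}+(n-1)P_{22} = nr+mx$. Hence
\[x^2 \leq \frac{(s-r)^2}{m^2} < r(s-r).\]
The function $\rho \mapsto \rho(s-\rho)$ is increasing for $\rho \leq \frac{s}{2}$. So the two smallest eigenvalues of $sP-P^2$ have sum $2r(s-r)-2x^2 > 0$. By \eqref{RicD}, $\Ric(D)$ is strictly two-positive. \\

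\begin{proposition}
\label{A.pic1}
We have $\mathcal{A} \subset \PIC1$.
\end{proposition}

\textbf{Proof.}
Given a curvature-type tensor $S$ and a symmetric bilinear form $H$ on $\mathbb{R}^n$, let $E = E(S,H)$ be the curvature-type tensor on $\mathbb{R}^n \oplus \mathbb{R} e_0$ with components $E_{ijkl} = S_{ijkl}$, $E_{ijk0} = 0$, $E_{i0k0} = H_{ik}$. Directly from the definition of $\#$,
\begin{equation}
\label{E.sharp}
E(S,H)^\# = E(S^\#+H \owedge H, \, 2 \, S*H).
\end{equation}
Every two-plane in $\mathbb{C}^{n+1}$ meets $\mathbb{C}^n$ non-trivially. Hence, up to a factor, the isotropic two-forms in dimension $n+1$ are $\psi = z \wedge (w \pm i\sqrt{1-\lambda^2} \, e_0)$, with $z,w$ as in \eqref{normal.form}. For these,
\begin{equation}
\label{E.value}
E(S,H)[\psi] = S[z \wedge w] + (1-\lambda^2) \, H[z].
\end{equation}
We apply Proposition \ref{continuation} to the cones
\[\mathcal{D}(b) = \{\ell_b(S): E(S,\sqrt{2a} \, P) \in \PIC\}, \qquad 0 < b \leq \tfrac{1}{20m}.\]
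They form a continuous family, since the defining inequalities are strict at $I$.

\textit{Step 1:} Let $b = \frac{1}{20m}$ and $R \in \mathcal{A}$. Then $2a \geq \frac{1}{10m} \geq \frac{1}{m^2}$. As $P_*$ is two-nonnegative, the numbers $r_* := P_*[z]$, $r_*+(P_*)_{33}$, and $r_*+(P_*)_{44}$ are nonnegative. In particular,
\[(P_* \owedge \id)[z \wedge w] = r_*+(P_*)_{33} + \lambda^2 (r_*+(P_*)_{44}) \geq (1-\lambda^2) (r_*+(P_*)_{33}).\]
By Lemma \ref{room} and \eqref{P},
\begin{align*}
E(S,\sqrt{2a} \, P)[\psi] &\geq S_*[z \wedge w] + (1-\lambda^2) \Big ( \gamma \, (r_*+(P_*)_{33}) + \Big ( \frac{1}{m}+\gamma \Big ) r_* \Big ) \\
&\geq S_*[z \wedge w] + (1-\lambda^2) \, \frac{(m-1) \, r_* + (P_*)_{33}}{m(m-3)}.
\end{align*}
The last expression is nonnegative by Lemma \ref{defect}. Thus $\mathcal{A} \subset \mathcal{D}(\frac{1}{20m})$.

\textit{Step 2:} Let $R \in \mathcal{A} \cap \mathcal{D}(b)$ and $E = E(S,\sqrt{2a} \, P)$, and suppose that $E[\psi]=0$. Then $\lambda<1$, because $S \in \operatorname{int} \PIC$. By \eqref{E.sharp},
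\[\dot E = E^\# + E \big ( S^2+D-2a \, P \owedge P, \, \sqrt{2a} \, \Ric(D) \big ).\]
Lemma \ref{sharp} gives $E^\#[\psi] \geq 0$, and the tensor $S^2+D-2a \, P \owedge P$ is nonnegative by \eqref{D}. Using Lemma \ref{room}, we conclude that
\[\dot E[\psi] \geq \sqrt{2a} \, (1-\lambda^2) \, \Ric(D)[z] > 0.\]
Hence $R+\tau Q(R) \in \operatorname{int} \mathcal{D}(b)$ for small $\tau>0$.

By Proposition \ref{continuation}, $\mathcal{A} \subset \mathcal{D}(b)$ for every $b$. Letting $b \to 0$ in \eqref{E.value} gives $R[z \wedge w] \geq 0$ for all $R \in \mathcal{A}$.

\section{From PIC1 to PIC2, and the proof of Theorem \ref{main}}
\label{pic2}

The remaining step is a homogeneous version of an argument from \cite{Brendle1} and Section 5 of \cite{Brendle2}. It rests on the invariance of $\langle \varphi,\varphi \rangle$ under $SO(n,\mathbb{C})$.

\begin{proposition}
\label{A.pic2}
We have $\mathcal{A} \subset \PIC2$.
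\end{proposition}

\textbf{Proof.}
Since $\mathcal{A}$ is a compact subset of $\operatorname{int} \PIC$, there is a constant $c>0$ such that
\begin{equation}
\label{away}
\max \{|\langle z,z \rangle|,|\langle z,w \rangle|,|\langle w,w \rangle|\} \geq c
\end{equation}
whenever $\{z,w\}$ is a unitary pair and $R[z \wedge w] \leq 0$ for some $R \in \mathcal{A}$. Let $\varepsilon>0$ be small, depending on $c$ and $n$. For $\kappa>0$, let $\mathcal{D}(\kappa)$ be the cone defined by
\begin{equation}
\label{last.cone}
R[\varphi] + \big ( \kappa \, |\langle \varphi,\varphi \rangle| + \varepsilon\kappa^2 \, |\varphi|^2 \big ) \, \scal(R) \geq 0
\end{equation}
for all decomposable complex two-forms $\varphi$. The inequalities are strict at $I$, so this family is continuous. For large $\kappa$, we have $\mathcal{A} \subset \mathcal{D}(\kappa)$.

Let $R \in \mathcal{A} \cap \mathcal{D}(\kappa)$, and suppose that equality holds in \eqref{last.cone} for $\varphi = z \wedge w$, where $\{z,w\}$ is unitary. Then $0 < \varepsilon\kappa^2 \leq -R[\varphi] \leq C(n)$. If the Gram determinant $\langle \varphi,\varphi \rangle$ vanished, the plane of $\varphi$ would have a basis of the form \eqref{normal.form}, contradicting Proposition \ref{A.pic1}. After a change of phase, we may therefore assume that $\langle \varphi,\varphi \rangle > 0$.

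Put $S = R+\varepsilon\kappa^2 I$. The function $\psi \mapsto S[\psi] + \kappa \, |\langle \psi,\psi \rangle|$ on decomposable two-forms attains its minimum at $\varphi$. Hence $S^\#[\varphi] \geq 0$ by Lemma \ref{sharp}. Next, let $\psi$ be one of the forms $z \wedge \bar w$, $w \wedge \bar w$, $\bar z \wedge w$. Then $\varphi+\zeta\psi$ is decomposable for all $\zeta \in \mathbb{C}$, and differentiation at $\zeta=0$ gives $S(\psi,\bar\varphi) = -\kappa \, \langle \psi,\varphi \rangle$. The three values of $\langle \psi,\varphi \rangle$ are the inner products in \eqref{away}, and $|\psi| \leq 1$. Thus $|S\varphi| \geq c\kappa$. Altogether,
\[Q(R)[\varphi] \geq Q(S)[\varphi] - C(n) \, \varepsilon\kappa^2 \geq (2c^2-C(n) \, \varepsilon) \, \kappa^2 > 0.\]
Since $\scal(Q(R)) \geq 0$, the left hand side of \eqref{last.cone} has positive derivative in the direction $Q(R)$. By Proposition \ref{continuation}, $\mathcal{A} \subset \mathcal{D}(\kappa)$ for all $\kappa>0$. Now let $\kappa \to 0$. \\

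\textbf{Proof of Theorem \ref{main}.}
Only \eqref{ivey} is left. For each integer $j \geq 1$, there is a number $N_j \geq 1$ such that
\[R + (j^{-1} \, \scal(R)+N_j) \, \id \owedge \id \in \PIC2 \qquad \text{for all } R \in \textstyle\bigcup_t \mathcal{F}_t.\]
Indeed, a sequence of counterexamples would have unbounded scalar curvature, and would give rise to an element of $\mathcal{A}$ outside PIC2. The function
\[f(s) = \sqrt{s} + \inf_j \, (j^{-1} s+N_j), \qquad s \geq 0,\]
is positive, increasing, and concave, and $f(s)/s \to 0$ as $s \to \infty$. With this choice, \eqref{ivey} holds on every $\mathcal{F}_t$, and the theorem is proved.

\appendix

\section{Algebraic facts}
\label{aux}

Here we prove the three lemmata used above, assuming only that $n \geq 6$. The first one is well known (cf. Appendix A of \cite{Brendle2} and Section 2 of \cite{Cho}).

\begin{lemma}
\label{elementary}
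Let $U \in \PIC$ be a curvature-type tensor. Then, in every orthonormal basis,
\begin{equation}
\label{four}
U_{ikik}+U_{ilil}+U_{jkjk}+U_{jljl} \geq 0
\end{equation}
for distinct $i,j,k,l$. Moreover, $\scal(U) \geq 0$, $\Ric(U) \leq \frac{1}{2} \, \scal(U) \, \id$, and $\Ric(U) \owedge \id \in \PIC$. If $U$ satisfies the Bianchi identity, then $|U| \leq C(n) \, \scal(U)$.
\end{lemma}

\textbf{Proof.}
To get \eqref{four}, add the PIC inequalities for $(e_i+\sqrt{-1} \, e_j) \wedge (e_k \pm \sqrt{-1} \, e_l)$. Summing \eqref{four}, we obtain $\sum_{i,j \in J} U_{ijij} \geq 0$ if $|J| \geq 4$, and $\sum_{p \in J} (U_{ipip}+U_{jpjp}) \geq 0$ if $|J| \geq 2$ and $i,j \notin J$. The first inequality shows that $\scal(U) \geq 0$ and $\scal(U) - 2 \, \Ric(U)_{nn} \geq 0$. The two together show that $\sum_{i=1}^4 \Ric(U)_{ii} \geq 0$, which means that $\Ric(U) \owedge \id \in \PIC$.

If $\scal(U)=0$, then $\Ric(U) \leq 0$, so $\Ric(U)=0$. Consequently, $2U_{1212} = -\sum_{p \geq 3} (U_{1p1p}+U_{2p2p}) \leq 0$ in every basis, and all sectional curvatures must vanish. Under the Bianchi identity, this forces $U=0$. The last statement follows by compactness. \\

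The second lemma measures how far a tensor in PIC can be from PIC1. It is a variant of a lemma in Appendix A of \cite{Brendle2}. Refinements of this kind are used to join the cones in \cite{Cho} and \cite{Brendle-Tsiamis}, and the threshold $\frac{1}{n-2}$ that we used for $\sqrt{2a}$ also occurs in \cite{Brendle-Tsiamis}. We claim no novelty for it.

\begin{lemma}
\label{defect}
Let $S \in \PIC$ and $P = \Ric(S)$, and let $z,w$ be as in \eqref{normal.form}. Then
\[S[z \wedge w] + (1-\lambda^2) \, \frac{(n-3) \, P[z] + P_{33}}{(n-2)(n-5)} \geq 0.\]
\end{lemma}

\textbf{Proof.}
Extend $e_1,\hdots,e_4$ to an orthonormal basis. Let $A_p = S[z \wedge e_p] = \frac{1}{2} (S_{1p1p}+S_{2p2p})$, $h = \min_{p \geq 4} A_p$, and $\Sigma = \sum_{p \geq 4} A_p$. We claim that $S[z \wedge w] + (1-\lambda^2) A_p \geq 0$ for all $p \geq 4$. For $p \geq 5$, this expression is the mean of the values of $S$ on the isotropic forms $z \wedge (w \pm i\sqrt{1-\lambda^2} \, e_p)$. For $p=4$, it is an affine function of $\lambda$ which is nonnegative at $\lambda = \pm 1$. Thus $S[z \wedge w] \geq -(1-\lambda^2) \, h$. The case $\lambda=0$ gives $A_3 \geq -h$.

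To bound $h$, we average \eqref{four} over $(i,j,k,l) = (1,p,2,3)$ and $(2,p,1,3)$. This yields $S_{1212}+A_3+A_p+S_{3p3p} \geq 0$. We sum over $p \geq 4$, using $S_{1212}+A_3 = P[z]-\Sigma$ and $\sum_{p \geq 4} S_{3p3p} = P_{33}-2A_3$. The result is
\[(n-3) \, P[z] + P_{33} \geq (n-4) \, \Sigma + 2A_3 \geq ((n-4)(n-3)-2) \, h.\]
Since $(n-4)(n-3)-2 = (n-2)(n-5)$, the lemma follows. \\

The last lemma is Wilking's argument \cite{Wilking}. The version with two tensors is the one used in \cite{Brendle2}.

\begin{lemma}
\label{sharp}
Let $S$ and $U$ be curvature-type tensors with $S-U \geq 0$. Suppose that $\varphi = z \wedge w$ minimizes $U[\,\cdot\,]$ on its $SO(n,\mathbb{C})$-orbit. Then $S^\#[\varphi] \geq 0$. This applies in particular if $U \in \PIC$, $\varphi$ is isotropic, and $U[\varphi]=0$.
\end{lemma}

\textbf{Proof.}
For $\xi \in so(n,\mathbb{C})$, write $\xi\varphi = \xi z \wedge w + z \wedge \xi w$, and let $X$ be the space of all these two-forms. The function $\zeta \mapsto U[e^{\zeta\xi} \varphi]$ on $\mathbb{C}$ has a minimum at $0$, where its Laplacian equals $4 \, U[\xi\varphi]$. So $U[\,\cdot\,]$, and with it $S[\,\cdot\,]$, is a nonnegative Hermitian form on $X$. Now consider
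\[\pi = \sum_{p=1}^n (z \wedge e_p) \wedge (w \wedge e_p) \in \Lambda^2(\Lambda^2 \mathbb{C}^n).\]
Under the identification of $so(n,\mathbb{C})$ with $\Lambda^2 \mathbb{C}^n$, the contraction of $\pi$ with any $\xi$ is $\pm \xi\varphi$. Therefore, $\pi \in \Lambda^2 X$. The Hermitian form that $S$ induces on $\Lambda^2 X$ is nonnegative, and its value on $\pi$ is
\[\sum_{p,q} \big ( S(z,e_p,\bar z,e_q) \, S(w,e_p,\bar w,e_q) - S(z,e_p,\bar w,e_q) \, S(w,e_p,\bar z,e_q) \big ).\]
This sum equals $\frac{1}{2} \, S^\#[\varphi]$, which proves the lemma.

\end{document}
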